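# Square-root bounds for the asymmetry of translation lengths, for random walks and in every word metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that, along a random walk on Out(F_N), the logarithms of the stretch factors of an automorphism and of its inverse differ by at most K with probability tending to zero. We prove the bound C(K+1)/√n in the full generality of his theorem, with no moment assumption. The exponent is optimal. We then prove the same bound for uniform counting in word-metric balls, for every finite generating set. Along the way we show that every finitely generated acylindrically hyperbolic group has purely exponential growth.

## 1. Introduction

### Setting

We use the conventions of [C1]. A countable group $G$ acts by isometries on a geodesic space $(X,d)$ with basepoint $o$. The metric may be asymmetric, but is locally comparable to its reverse. Geodesics satisfy $d(\gamma(s),\gamma(t))=t-s$ for $s\le t$, and are continuous for $\rho(x,y)=d(x,y)+d(y,x)$. Put
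$$\tau(g)=\lim_n \tfrac1n d(o,g^no),\qquad \Delta(g)=\tau(g)-\tau(g^{-1}).$$

An element $f$ is *BGIP* if its orbit $\mathcal O=(f^no)_{n\in\mathbb Z}$ is a quasigeodesic in both directions and there is $K_0$ with the following property: every geodesic at $\rho$-distance more than $K_0$ from $\mathcal O$ has closest-point projection to $\mathcal O$ of diameter at most $K_0$. Two such elements $f,f'$ are *independent* if $(m,n)\mapsto\rho(f^mo,f'^no)$ is proper.

A probability measure $\mu$ on $G$ is *non-elementary* if the semigroup generated by its support contains two independent BGIP elements. It is *asymptotically asymmetric* if $\Delta$ is non-constant on $\operatorname{supp}\mu^{*k}$ for some $k$. We write $Z_n$ for the $\mu$-random walk and $\check\mu(g)=\mu(g^{-1})$.

### Previous results

Handel and Mosher [HM] suggested that a generic fully irreducible $\phi\in\mathrm{Out}(F_N)$ has stretch factor $\lambda(\phi)\ne\lambda(\phi^{-1})$. The best result I know is the main theorem of Choi [C1]: if $\mu$ is non-elementary and asymptotically asymmetric, then $\mathbb P(|\Delta(Z_n)|<K)\to0$ for each fixed $K$. It gives no rate.

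Random-walk estimates do not transfer to word-metric balls. In that model, Choi [C2] proved that fully irreducibles are generic for every generating set, and Ding and Yang [DY] proved exponential genericity. These results do not compare $\lambda(\phi)$ with $\lambda(\phi^{-1})$. Whether $\mathrm{Out}(F_N)$ and mapping class groups have purely exponential growth is [C2, Question 1.7], and [DY] lists this as unknown for acylindrically hyperbolic groups.

### New results

**Theorem A.** Let $\mu$ be non-elementary and asymptotically asymmetric. There is $C$ such that for all $n\ge1$ and $K\ge0$,
$$\sup_{x\in\mathbb R}\mathbb P\big(|\Delta(Z_n)-x|\le K\big)\le \frac{C(K+1)}{\sqrt n}.$$
If $\mu$ and $\check\mu$ have finite second moments, the supremum is also at least $K/(C\sqrt n)$ for $1\le K\le\sqrt n$.

Call the action *proper* if $\{g:\rho(o,go)\le r\}$ is finite for every $r$. Given a finite symmetric generating set, let $B_n$ and $S_n$ be the ball and sphere of radius $n$.

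**Theorem B.** Suppose that $G$ is finitely generated, acts properly, contains two independent BGIP elements, and has $\Delta\not\equiv0$. For every finite generating set there is $C$ such that for all $n\ge1$, $K\ge0$ and $x\in\mathbb R$,
$$\frac{\#\{g\in B_n:|\Delta(g)-x|\le K\}}{\#B_n}\le\frac{C(K+1)}{\sqrt n}.$$
The same holds for spheres.

**Theorem C.** Let $G$ be finitely generated. Suppose that $G$ acts properly with two independent BGIP elements, or that $G$ is acylindrically hyperbolic. For every finite generating set there are $\xi>1$ and $A$ with
$$\xi^n\le\#S_n\le\#B_n\le A\xi^n\qquad(n\ge0).$$

**Corollary D.** Let $N\ge3$. Let $\phi_n$ be uniform in the ball of radius $n$ of any word metric on $\mathrm{Out}(F_N)$, or the $n$-th step of any random walk whose support generates $\mathrm{Out}(F_N)$ as a semigroup. Then
$$\mathbb P\Big(\Big|\log\frac{\lambda(\phi_n)}{\lambda(\phi_n^{-1})}\Big|\le K\Big)\le \frac{C(K+1)}{\sqrt n}.$$

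So the Handel–Mosher prediction holds in every Cayley graph. Moreover, the two logarithms generically differ by more than any prescribed $o(\sqrt n)$.

The exponent in Theorem B cannot be improved in general. In the Cayley tree of $F(a,b)$, give the $a$-edges length 2 forwards and 1 backwards, and the $b$-edges length 1. Then $\Delta$ is the exponent sum of $a$. A uniform reduced word is a finite mixing Markov chain, so $\Delta$ has second moment $O(n)$ on $B_n$. Hence some value has frequency at least a constant times $n^{-1/2}$. I do not claim a matching lower bound for balls in $\mathrm{Out}(F_N)$ itself.

### Sources of ideas

The half-space formalism is inspired by the curtains of [PSZ]. Lemmas 3 and 5 are versions of Behrstock's inequality and Yang's extension lemma [Y]. Theorem A combines a variant of Gouëzel's pivoting [G], also used in [C1], with Erdős's antichain argument [E]. The differential inequality and Tauberian step in Theorem C come from the theory of self-avoiding walks; see [H]. Fact (F2) below is a form of the divergence estimates in [MS, C2, DY]. The reflection in §6 adapts the classical splitting of a walk at its minimum [F] and Hammersley–Welsh unfolding [HW].

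Throughout, $C$ denotes a constant that may change from line to line.

## 2. Curtains

Identify $x\in G$ with $xo$ when measuring distances. Put
$$q(x,y)=d(x,y)-d(y,x),\qquad E(x,z,y)=\rho(x,z)+\rho(z,y)-\rho(x,y),$$
and write $q(g)=q(1,g)$, $\rho(g)=\rho(1,g)$. Then $\Delta(g)=\lim q(g^n)/n$. The triangle inequality for $d$ gives
$$|q(x,y)-q(x,z)-q(z,y)|\le E(x,z,y),\qquad |q(xyz)-q(y)|\le\rho(x)+\rho(z).\tag{1}$$

**Lemma 1.** If $f$ is BGIP, there are $\pi:G\to\mathbb Z$ and an integer $D\ge1$ such that $\pi(1)=0$, $\pi(fx)=\pi(x)+1$, and
$$E(x,f^k,y)\le D\quad\text{whenever }\pi(x)\le k\le\pi(y)\text{ and }\pi(y)-\pi(x)\ge D.$$

*Proof.* For $p\in X$, let $\pi(p)$ be the least $k$ minimizing $d(p,f^ko)$. If $\rho(p,f^jo)\le K_0+2$, then $d(f^jo,f^{\pi(p)}o)\le K_0+2$. In that case $|j-\pi(p)|$ and $\rho(p,f^{\pi(p)}o)$ are uniformly bounded.

Let $\gamma$ be a geodesic between $xo$ and $yo$, in either direction. Let $I$ be the closed set of times at which $\rho(\gamma(t),\mathcal O)\le K_0+1$. By the first paragraph, $\pi\circ\gamma$ has uniformly bounded oscillation near each point of $I$. By BGIP, the same holds on the closure of each component of the complement of $I$.

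So if $D$ is large, $I$ is nonempty, and $\pi\circ\gamma$ comes boundedly close to $k$ at some time in $I$. Thus $\gamma$ passes within bounded $\rho$-distance of $f^ko$. Using both directions bounds $E(x,f^k,y)$. ∎

Fix independent BGIP elements $f,f'$, their maps $\pi,\pi'$, and a common $D$. Fix any integer $L\ge D$ with $\rho(f^L)\ge2D$.

A *curtain* is a pair $c=(g,\epsilon)\in G\times\{\pm1\}$, with *centre* $g$ and *sign* $\epsilon$. When a curtain is used as a point, it stands for its centre. The group acts freely on curtains by left multiplication. Define
$$\pi_c(x)=\epsilon\pi(g^{-1}x),\qquad c^-=\{\pi_c\le-L\},\qquad c^+=\{\pi_c\ge L\},$$
$$\bar c=(g,-\epsilon),\qquad c[t]=(gf^{\epsilon t},\epsilon).$$
Then $\pi_{c[t]}=\pi_c-t$, and Lemma 1 becomes
$$\pi_c(x)\le0\le\pi_c(y),\quad \pi_c(y)-\pi_c(x)\ge D\quad\Longrightarrow\quad E(x,c,y)\le D.\tag{2}$$
We say that $c$ *separates $x$ from $y$* if $x\in c^-$ and $y\in c^+$.

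Write $c<e$ if $c^+\cup e^-=G$. In that case $c^+$ contains $e^+$ and the centre of $e$, while $e^-$ contains $c^-$ and the centre of $c$. So $<$ is a $G$-invariant strict partial order, reversed by $c\mapsto\bar c$. Also $c<c[2L]$, and $c<e$ implies $c<e[t]$ for $t\ge0$.

By (1) and (2),
$$a\le c\le e\quad\Longrightarrow\quad E(a,c,e)\le D\ \text{ and }\ |q(a,e)-q(a,c)-q(c,e)|\le D.\tag{3}$$
Applying this to $c<gc<g^2c<\cdots$ gives
$$c<gc\quad\Longrightarrow\quad|\Delta(g)-q(c,gc)|\le D.\tag{4}$$

The *clock* of a pair $(x,y)$ is the function
$$\beta(z)=\rho(x,z)-\rho(z,y)=2\rho(x,z)-\rho(x,y)-E(x,z,y).$$

**Lemma 2.** Let $\beta$ be the clock of $(x,y)$.

(a) If $c$ separates $x$ from $y$, then $\beta\le\beta(c)-1$ on $c^-$ and $\beta\ge\beta(c)+1$ on $c^+$.

(b) If $\pi_c(x)\le-D$, $\pi_c(y)\ge D$ and $E(x,z,y)\le D$, then $\rho(c,z)\le|\beta(c)-\beta(z)|+2D$.

(c) Suppose that $c$ and $e$ separate $x$ from $y$ and $\beta(c)\le\beta(e)$. If $a<c$ and $e<b$, then $a<b$.

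*Proof.* (a) Let $z\in c^-$. By (2), $\rho(z,c[-L])\le\rho(z,c)-\rho(f^L)+D$, and likewise for $x$. Hence $\rho(x,z)\le\rho(x,c)+\rho(z,c)-2D$. Also $\rho(z,y)\ge\rho(z,c)+\rho(c,y)-D$. Subtract. The other case is symmetric.

(b) By symmetry assume $\pi_c(z)\ge0$. Then (2) gives $\rho(c,z)\le\rho(x,z)-\rho(x,c)+D$. Now use the second formula for $\beta$.

(c) If $z\notin a^+$, then $z\in c^-$. By (a), $z\notin e^+$, so $z\in b^-$. ∎

**Lemma 3.** There is an integer $L_1\ge L+D$ such that $\pi_c(e)\ge L_1$ and $\pi_e(c)\le-L_1$ together imply $c<e$.

*Proof.* Suppose $z\notin c^+\cup e^-$. By (2) for $c[L]$ and $e[-L]$, both $E(z,c,e)$ and $E(z,e,c)$ are at most $D+2\rho(f^L)$. Their sum is $2\rho(c,e)$. But (2) also gives $\rho(c,e)\ge\rho(f^{\pi_c(e)})-D$. This is a contradiction for large $L_1$. ∎

**Lemma 4.** There is an integer $\kappa$ with the following property. If $h=f'^m$ with $m>2\kappa$, then for each $x\in G$ at most one $i\in\mathbb Z$ has $|\pi(h^ix)|>\kappa$.

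*Proof.* Since $\pi'(h^ix)=im+\pi'(x)$, it suffices to bound $\min(|\pi(x)|,|\pi'(x)|)$ uniformly in $x$.

By independence, choose $t\ge D$ with $\rho(f^{\pm t},f'^j)>2\rho(f')+3D$ for all $j$. Suppose $|\pi(x)|$ and $|\pi'(x)|$ are both large. Let $\epsilon$ be the sign of $\pi(x)$ and put $c=(f^{\epsilon t},\epsilon)$. Some $j$ between $0$ and $\pi'(x)$ satisfies $|\rho(f'^j)-\rho(f^t)|\le\rho(f')$.

Both $E(1,c,x)$ and $E(1,f'^j,x)$ are at most $D$. So the clock of $(1,x)$ has $|\beta(c)-\beta(f'^j)|\le2\rho(f')+D$. Lemma 2(b) now contradicts the choice of $t$. ∎

Fix such an $h$, and put $P=L_1+\kappa$.

**Lemma 5.** For any $w\in G$ and signs $\epsilon,\epsilon'$, all but at most $2J$ pairs $(i,j)\in\{1,\dots,J\}^2$ satisfy
$$(h^{-i}f^{-\epsilon P},\epsilon)<(wh^jf^{\epsilon'P},\epsilon').$$
In particular, $(1,\epsilon)<(f^{\epsilon P}h^iwh^jf^{\epsilon'P},\epsilon')$ for some $i,j\in\{1,2,3\}$.

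*Proof.* Call the two curtains $c_i$ and $e_j$. We have $\pi_{c_i}(e_j)=P+\epsilon\pi(h^ie_j)$. For fixed $j$, this is at least $L_1$ for all but at most one $i$. Similarly, for fixed $i$, we have $\pi_{e_j}(c_i)\le-L_1$ for all but at most one $j$. Apply Lemma 3. ∎

## 3. Random walks

A *block* is an element $s\in G$, either unmarked or marked with curtains $a\le b$, its *entry* and *exit*. Blocks $s,s'$ are *linked across* $w\in G$ if both are marked and $s^{-1}b<wa'$.

Consider a product $g=w_0s_1w_1\cdots s_kw_k$, where the $s_i$ are blocks. Arrange the indices $1,\dots,k$ on a circle. For $i\ne j$, let $w_{ij}$ be the product of all factors strictly between $s_i$ and $s_j$, read cyclically.

**Deletion procedure.** Initially all indices are alive. Suppose there are distinct living indices $i,j$, with $j$ the next living index after $i$, whose blocks are not linked across $w_{ij}$. Delete the pair with the least such $i$, and repeat. The product itself is never changed.

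Suppose the survivors are $i_1<\dots<i_r$ with $r\ge2$. Let $a_t,b_t$ be the entry and exit of $s_{i_t}$, translated by the prefix of the product preceding $s_{i_t}$. Then
$$a_1\le b_1<a_2\le b_2<\dots<a_r\le b_r<ga_1.\tag{5}$$

**Lemma 6.** Let the $w_i$ be fixed and the blocks i.i.d. Suppose that, for every $w$, two independent blocks fail to be linked across $w$ with probability at most $\eta\le1$. Then more than $k/8$ indices are deleted with probability at most $(3\eta^{1/16})^k$.

*Proof.* When $(i,j)$ is deleted, the open arc from $i$ to $j$ consists of previously deleted pairs. Label the first and second member of each deleted pair by an opening and a closing parenthesis, and leave survivors blank. These labels determine the pairs, so at most $3^k$ sets of pairs can occur.

Fix one such set, listed in an order in which it can be deleted. For each pair $(i,j)$, the element $w_{ij}$ and the failures of all earlier pairs depend only on the blocks of earlier pairs. So all the listed pairs fail with probability at most $\eta^{\#\text{pairs}}$. Sum over the sets with more than $k/16$ pairs. ∎

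### Proof of Theorem A

Take $f,f'$ in the semigroup generated by $\operatorname{supp}\mu$, say $f\in\operatorname{supp}\mu^{*l}$. Choose the exponent defining $h$ to be divisible by $l$. Put $J=2\cdot6^{16}$ and $c_*=(1,+)$.

Choose $\phi_0,\phi_1$ in the support of the same convolution power, with $\Delta(\phi_1)>\Delta(\phi_0)$. For $m\ge1$ and $\nu\in\{0,1\}$, Lemma 5 gives
$$\theta_\nu=f^Ph^{i'}\phi_\nu^mh^{j'}f^P\quad\text{with } i',j'\in\{1,2,3\}\text{ and }c_*<\theta_\nu c_*.$$
For $1\le i\le J$, put
$$\theta_{i,\nu}=\theta_\nu f^{t(i,\nu)},\qquad s_{i,\nu}=h^if^P\theta_{i,\nu}f^Ph^i.$$
Here the integers $t(i,\nu)\ge0$ are chosen so that all the $s_{i,\nu}$ lie in the support of one power $\mu^{*T}$. This is possible, with $t(i,\nu)$ bounded independently of $m$, because the numbers of factors from $\operatorname{supp}\mu$ differ by bounded multiples of $l$. By (1), we may fix $m$ so large that
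$$q(\theta_{i,1})-q(\theta_{i,0})\ge4D+1\quad\text{for all }i.\tag{6}$$

Mark $s_{i,\nu}$ with entry $a=h^if^Pc_*$ and exit $b=h^if^P\theta_{i,\nu}c_*$. Neither $a$ nor $s_{i,\nu}^{-1}b=h^{-i}f^{-P}c_*$ depends on the bit $\nu$. By Lemma 5, blocks with uniform labels $(i,\nu)$ satisfy Lemma 6 with $\eta=6^{-16}$.

The measure $\mu^{*T}$ dominates $\alpha$ times the law of such a block, for some $\alpha>0$. So we can realize
$$Z_n=w_0s_1w_1\cdots s_kw_k,$$
where $k$ is binomial with parameters $\lfloor n/T\rfloor$ and $\alpha$, and the labels are i.i.d. uniform given $k$ and the $w_i$. Outside an event of exponentially small probability, the number of survivors is $r\ge\max(2,n/C)$.

No test in the deletion procedure depends on the bit of a living index. Thus changing the survivors' bits does not change the run of the procedure. Condition on the set of survivors and on all data other than their bits. Those bits are then uniform on $\{0,1\}^r$.

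For the $t$-th survivor, with label $(i,\nu)$, (3)–(5) give
$$|\Delta(Z_n)-q(\theta_{i,\nu})-q(b_t,Z_na_t)|\le2D.$$
The last term is the value of $q$ on the cyclic product of all factors other than this $\theta_{i,\nu}$, so it does not depend on $\nu$. By (6), changing any one bit from 0 to 1 increases $\Delta(Z_n)$ by at least 1.

The bit vectors with $\Delta(Z_n)\in[x,x+1)$ therefore form an antichain. By Sperner's theorem, their proportion is at most $2^{-r}\binom r{\lfloor r/2\rfloor}\le r^{-1/2}$. Covering $[x-K,x+K]$ by unit intervals proves the upper bound.

For the lower bound we use Choi's central limit theorem [C1, §3.2]: for non-elementary $\mu$ with finite second moment, $(\tau(Z_n)-n\ell_\mu)/\sqrt n$ converges in law, where $\ell_\mu$ is the drift. Since $Z_n^{-1}$ has law $\check\mu^{*n}$, it applies to $\tau(Z_n^{-1})$ too. So $\Delta(Z_n)$ lies in an interval of length $C\sqrt n$ with probability at least $1/2$. Apply the pigeonhole principle. ∎

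## 4. Purely exponential growth

From now on the action is proper and a finite symmetric generating set is fixed. Write $|g|$ for word length and $|x,y|=|x^{-1}y|$. There is $\Lambda$ such that every clock is $\Lambda$-Lipschitz for the word metric. By properness, a bound on $\rho(x,y)$ gives a bound on $|x,y|$. We need two further facts.

**(F1)** Among the curtains separating $x$ from $y$, at most $C$ have clock value in a given unit interval. Hence there are at most $C(1+|x,y|)$ in all.

This follows from Lemma 2(b), properness, and $|\beta|\le\rho(x,y)$.

**(F2)** Let $c_0<\dots<c_k$, and let $\gamma$ be a word geodesic from a point outside $c_0^+$ to a point of $c_k^+$. Let $t_j$ be its first time in $c_j^+$, so that $1\le t_0\le\dots\le t_k$. If $t_j-t_{j-1}\le r$, then $|c_j,\gamma(t_j)|\le R(r)$, where $R(r)$ depends only on $r$.

Indeed, $\gamma(t_{j-1}-1)\in c_j^-$, so (2) bounds $\rho(c_j,\gamma(t_j))$.

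**Gluing.** Put $P_1=L_1+2L$ and $P_2=P_1+2L+\kappa$. Given $u,v\in G$, use Lemma 4 to choose $i,j\in\{1,2\}$ with $|\pi(h^{-j}u^{-1})|\le\kappa$ and $|\pi(h^iv)|\le\kappa$. Set
$$u*v=uh^jf^{2P_2}h^iv,\qquad c_{u,v}=(uh^jf^{P_2},+).$$
Then $|u,c_{u,v}|\le C$, and
$$\pi_{c_{u,v}}(1)\le-P_1-2L,\qquad \pi_{c_{u,v}}(u*v)\ge P_1+2L.\tag{7}$$
The pair $(u*v,c_{u,v})$ determines $(u,v)$ up to four choices.

### Proof of Theorem C

Let $\xi$ be the exponential growth rate. Submultiplicativity gives $\#S_n\ge\xi^n$.

Put $V=\{|\pi|>\kappa\}$. The sets $h^iV$ are pairwise disjoint, and $f^{2\kappa+1}(G\setminus V)\subset V$. So $hf^{2\kappa+1}$ and $h^2f^{2\kappa+1}$ map $G\setminus V$ into disjoint subsets of itself. Hence $\xi>1$.

Apply $*$ to all pairs with $|u|+|v|\le n$. By (7) and (F1),
$$\sum_{k=0}^n\#S_k\,\#B_{n-k}\le C(n+1)\#B_{n+C}\le C(n+1)\#B_n.$$
For $F(t)=\sum\#B_nt^n$ and $0<t<1/\xi$, this gives $(1-t)F^2\le C(tF)'$. Since $\xi>1$, it follows that $-(1/(tF))'\ge1/C$. Integrating from $t$ to $1/\xi$ gives
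$$tF(t)\le \frac{C}{\xi^{-1}-t}.$$

Put $y_k=\xi^{-k}\#B_k$. Taking $t=\xi^{-1}(1-\frac1{n+2})$ yields $\sum_{k\le n}y_k\le C(n+1)$. Submultiplicativity gives
$$\sqrt{y_n}\le\sqrt{y_ky_{n-k}}\le\tfrac12(y_k+y_{n-k}).$$
Averaging over $0\le k\le n$ shows that $y_n$ is bounded. This proves the proper case.

Now let $G$ be acylindrically hyperbolic. It acts acylindrically on a geodesic hyperbolic space with independent loxodromics $f,f'$ [O]. Their orbits are quasiconvex quasigeodesics, so they are BGIP. The argument above used properness only through (F1) for positive curtains, which we now verify directly.

By acylindricity, there is $m\ge1$ such that only finitely many elements move both $o$ and $f^mo$ by $\rho$-distance at most $1+4D$. Choose $L\ge m+D$ in §2. Suppose that positive curtains $c,e$ separate $x$ from $y$ and $|\beta(c)-\beta(e)|\le1$. By (2),
$$2\rho(f^m)-2D\le\beta(c[m])-\beta(c)\le2\rho(f^m),$$
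and likewise for $e$. Lemma 2(b) bounds both $\rho(c,e)$ and $\rho(c[m],e[m])$ by $1+4D$. So given $c$, there are boundedly many $e$. ∎

## 5. Spheres as random blocks

We return to proper actions.

**Lemma 7.** For every $\eta>0$ there is $T\ge1$ with the following property. One can mark some elements $s\in S_T$ with a positive curtain $c(s)$, used as both entry and exit, so that uniform elements of $S_T$ satisfy the hypothesis of Lemma 6.

*Proof.* Call a positive curtain $c$ *deep for* $u$ if $\pi_c(1)\le-P_1$ and $\pi_c(u)\ge P_1$. Let $\mathcal F_J$ be the set of elements with at most $J$ deep curtains. We will take $J$ large, and all constants below are independent of $J$.

*Choice of $T$.* We claim that $*$ is at most $CJ$-to-one on $\mathcal F_J\times G$. Fix an image $g$, with clock $\beta$ for $(1,g)$. Choose a preimage $(u,v)$ maximizing $\beta(u)$, and let $c=c_{u',v'}$ come from any preimage.

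If $\pi_c(u)\ge P_1$, then $c$ is deep for $u$, which allows at most $J$ choices. Otherwise $u\in c[P_1+L]^-$, and $c[P_1+L]$ separates $1$ from $g$ by (7). Lemma 2(a) gives $\beta(u)\le\beta(c)+C$, while maximality gives $\beta(c)\le\beta(u)+C$. By (F1), this allows boundedly many choices. The claim follows.

Apply the claim to pairs with $|u|+|v|=n$, use Theorem C, and let $n\to\infty$. We get
$$\sum_k\frac{\#(\mathcal F_J\cap S_k)}{\#S_k}\le CJ.$$
So for some $1\le T\le C_\eta J$, the proportion of $S_T$ lying in $\mathcal F_J$ is at most $\eta/4$. Leave those elements unmarked.

*The marking.* Let $s\in S_T\setminus\mathcal F_J$, with clock $\beta$ for $(1,s)$. If $c,e$ are deep for $s$ and $\beta(e)-\beta(c)$ exceeds a suitable constant, then Lemma 2(c), applied to $c[2L]$ and $e[-2L]$, gives $c<e$. By (F1), there is a chain $c_0<\dots<c_{3l}$ of deep curtains with $l\ge J/C$.

Apply (F2) to a word geodesic from $1$ to $s$. Some $j\in(l,2l]$ has $t_j-t_{j-1}\le T/l$, which is bounded independently of $J$. Put $c(s)=c_j$. It lies within distance $R_0$ of the geodesic, with $R_0$ independent of $J$. Hence
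$$|1,c(s)|+|c(s),s|\le T+2R_0.$$
By Lemma 2(a), each summand is at least $l/\Lambda$. So each is at most $T+2R_0-J/C$.

Consequently, fixing either $c(s)$ or $s^{-1}c(s)$ leaves at most $A\xi^{T+2R_0-J/C}$ choices for $s$. Each of these two curtains therefore takes any given value with probability at most $A\xi^{2R_0-J/C}$.

*Linking.* Fix $w$. For marked $s,s'$, put $c=s^{-1}c(s)$ and $e=wc(s')$. By Lemma 3, failure to link requires $\pi_c(e)<L_1$ or $\pi_e(c)>-L_1$.

In the first case $c[L_1+L]$ separates $e$ from $1$, because $\pi_c(1)\ge P_1$. Its centre has length at most $T+2R_0+C$. Given $s'$, (F1) leaves at most $C(T+R_0)$ possible values of $c$. The second case is symmetric, with $w$ in place of $1$.

The total failure probability is thus at most
$$\eta/2+C(T+R_0)\xi^{2R_0-J/C}.$$
Since $T\le C_\eta J$, this is less than $\eta$ for large $J$. ∎

## 6. Bridges and reflection

Assume the hypotheses of Theorem B. Apply Lemma 7 with $\eta=(6A)^{-16}$, fix the resulting $T$ and marking, and put $T_1=\max_s|1,c(s)|$.

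Since $\Delta\not\equiv0$ and $\Delta(g^{-1})=-\Delta(g)$, the function $q$ is unbounded above. By Lemma 5 and (1), for each of the four pairs of signs we can fix curtains $a<b$ with those signs and $q(a,b)\ge D+1$. Translates of these pairs are *up-steps*. Their reverses $(\bar b,\bar a)$ are *down-steps*. Fix $M\ge3T+2T_1$ such that all steps have $|a,b|\le M-1$.

For $\sigma\ge0$, write:

- $a\to_\sigma e$ if there is a chain $a=c_0<\dots<c_k=e$, with $k\ge0$, such that $|a,c_j|\le Mj+\sigma$ for all $j$;
- $a\leftarrow_\sigma e$ if $\bar e\to_\sigma\bar a$;
- $a\leftrightarrow_\sigma e$ if both hold.

Each relation implies $a\le e$, and the parameters $\sigma$ add under concatenation. If $a\le e$ and $|a,e|\le\sigma$, then $a\leftrightarrow_\sigma e$.

A *bridge* is a pair with $a\leftrightarrow_0e$. A *$\sigma$-cut* of $(a,e)$ is a curtain $b$ with $a\leftarrow_\sigma b\to_\sigma e$. A *cut* is a $0$-cut.

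**Lemma 8.** For each $\sigma$ there is $\Gamma=\Gamma(\sigma)$ such that any $\sigma$-cuts $b,b'$ of a pair $(a,e)$ satisfy:

(a) $|a,b|+|b,e|\le|a,e|+\Gamma$;

(b) $|b,b'|\le\Gamma$, or $b\leftrightarrow_\Gamma b'$, or $b'\leftrightarrow_\Gamma b$.

*Proof.* Constants here may depend on $\sigma$. Suppose $c_0<\dots<c_i$ and $|c_0,c_j|\le Mj+\sigma$ for all $j$. We first show that
$$x\notin c_0^+,\quad y\in c_i^+\quad\Longrightarrow\quad|x,y|\ge\min\big(|c_0,y|-C,\ 2Mi\big).\tag{8}$$
Apply (F2) to a word geodesic from $x$ to $y$. If all the differences $t_j-t_{j-1}$ exceed $2M$, then $|x,y|\ge2Mi$. Otherwise, the first exceptional $j$ gives
$$|x,y|\ge2M(j-1)+|c_j,y|-R(2M)\ge|c_0,y|-M-\sigma-R(2M).$$
This proves (8). Reversing all curtains gives its mirror image.

(a) We may assume $a<b<e$. A word geodesic from $a$ to $e$ has consecutive vertices $x\notin b^+$ and $x'\in b^+$. Let the chain witnessing $b\to_\sigma e$ have $k\ge1$ steps. Since $2M(k-1)\ge|b,e|-M-\sigma$, (8) with $i=k-1$ gives $|x,e|\ge|b,e|-C$. Since $x'\notin b^-$, the mirror image gives $|a,x'|\ge|a,b|-C$. Add these inequalities.

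(b) Use the clock of $(a[-L],e[L])$. Every curtain $c$ with $a\le c\le e$ separates these two points. So the clock increases by at least 1 at each step of a chain between $a$ and $e$.

Assume $\beta(b)\le\beta(b')$. Take chains $b=c_0<c_1<\cdots$ and $b'=c'_0>c'_1>\cdots$ witnessing $b\to_\sigma e$ and $a\leftarrow_\sigma b'$. Let $i$ be least with $\beta(c_i)\ge\beta(b')$, and $j$ least with $\beta(c'_j)\le\beta(b)$. Put $k=\min(i,j)$.

We have $\beta(b')-\beta(b)\le\Lambda(Mk+\sigma)$. By Lemma 2(b) and properness, a bound on $k$ gives a bound on $|b,b'|$. So we may assume that $k$ is large.

By Lemma 2(a), $c_i\notin(c'_0)^-$ and $b\notin(c'_{j-1})^+$. The latter gives $b\in(c'_{j-2})^-$. The mirror image of (8) yields
$$Mi+\sigma\ge|b,c_i|\ge\min\big(|b,b'|-C,\ 2M(j-2)\big).$$
The resulting inequality also holds with $i$ and $j$ exchanged, by symmetry. As $k$ is large, we conclude that $|b,b'|\le Mk+C$.

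Let $t$ be largest with $\beta(c_t)\le\beta(c'_1)$. Since $\beta(b')-\beta(c'_1)\le\Lambda(M+\sigma)$, we have $t\ge i-C\ge1$. Lemma 2(c) gives $c_{t-1}<b'$. The chain $c_0<\dots<c_{t-1}<b'$ has $t$ steps, and $|b,b'|\le Mt+C$. So $b\to_Cb'$. Symmetrically, $b\leftarrow_Cb'$. ∎

Let $U_\ell$ be the maximum, over closed unit intervals $I$, of the number of $w\in S_\ell$ such that $q(w)\in I$ and $((1,+),(w,+))$ is a bridge.

**Proposition 9.** For $n\ge1$, we have $\sum_{\ell\le n}U_\ell\,\xi^{-\ell}\le C\sqrt n$.

*Proof.* We encode two such bridges in one group element, with bounded ambiguity and a bounded increase in total length.

A *segment* is a pair $u=(a,e)$ with $a\le e$, taken up to translation. Put $|u|=|a,e|$, $q(u)=q(a,e)$ and $\bar u=(\bar e,\bar a)$. A segment is determined by a group element and two signs. Segments can be concatenated when the adjacent signs agree. The *height* of a curtain $c$ in $(a,e)$ is $q(a,c)$.

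Put $\sigma_1=\Gamma(0)$ and $\sigma_2=\Gamma(7\sigma_1)$. Fix an integer $p>\max(\sigma_2,8D)$.

**Step 1: splitting at the minimum.** Call $(a,e)$ *ascending* if $a\leftrightarrow_{\sigma_1}e$, and $e$ and all cuts of $(a,e)$ have height at least $-D$. We claim that every bridge is a concatenation $\bar u_1u_2$ with $u_1,u_2$ ascending.

A bridge $(a,e)$ has finitely many cuts by (F1), including $a$ and $e$. Let $b$ be a cut of least height. Lemma 8(b) gives $a\leftrightarrow_{\sigma_1}b\leftrightarrow_{\sigma_1}e$. By concatenation, every cut of $(a,b)$ or of $(b,e)$ is a cut of $(a,e)$. By (3) and minimality, every cut $c$ of $(a,e)$ has $q(b,c)\ge-D$. So $u_1=(\bar b,\bar a)$ and $u_2=(b,e)$ are ascending.

**Step 2: locating connectors.** A *connector* is a concatenation of $2p$ up- or down-steps. Its *midpoint* is the curtain reached after $p$ steps. Connectors satisfy $\leftrightarrow_0$.

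A *presentation* of a segment is a decomposition into at most seven pieces, each satisfying $\leftrightarrow_{\sigma_1}$. Its *junctions* are the endpoints of the pieces. They are $7\sigma_1$-cuts of the whole segment.

*Claim.* Given two presentations of one segment, let $m$ be the midpoint of a connector that is a piece of the second. Then either $m$ is within bounded distance of a junction of the first, or $m$ is a cut of a piece of the first that is not a connector.

Let $m_-<m_+$ be the ends of the connector, and suppose that $m$ is far from all junctions $b_i$ of the first presentation. By Lemma 8(b), each $b_i$ is related to each of $m_\pm$ by $\leftrightarrow_{\sigma_2}$, in one order or the other. No $b_i$ satisfies $m_-\le b_i\le m_+$, since (3) and properness would put it close to $m$. So for some $i$,
$$b_i\leftrightarrow_{\sigma_2}m_-\quad\text{and}\quad m_+\leftrightarrow_{\sigma_2}b_{i+1}.$$
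Each of the $p$ steps between $m$ and $m_\pm$ has length at most $M-1$, and $p>\sigma_2$. Hence $b_i\leftarrow_0m\to_0b_{i+1}$. This piece is not a connector, since otherwise (3) would again put $m$ close to $b_i$. The claim follows.

**Step 3: reflecting one bridge.** For each $\ell\le n$, choose an interval $I_\ell$ attaining $U_\ell$. Split each bridge counted by these numbers as $w=\bar u_1u_2$, using Step 1. Divide the bridges into two classes according to the sign of the splitting curtain. It suffices to bound $\sum_{w\in Y}\xi^{-|w|}$ for each class $Y$.

Fix a connector $z=z_1z_2$, each half consisting of $p$ up-steps, with signs chosen so that
$$H(w)=u_1zu_2$$
is defined for all $w\in Y$. By (3), each of $q(z_1),q(z_2),q(z)$ is at least $p$. By Lemma 8(a), applied to both $w$ and $H(w)$, their lengths differ by a bounded amount.

We show that $H$ is boundedly many-to-one. Fix an image. There are boundedly many possibilities for $|w|$, so fix this too. Then $q(w)$ lies in a fixed unit interval. If $y$ is the height of the midpoint of $z$, then (3) gives
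$$\big|q(H(w))-q(w)-2y+q(z_1)-q(z_2)\big|\le4D.$$
So the midpoints arising from these preimages have heights within $5D$ of one another.

Choose a preimage whose midpoint $m$ is minimal for $<$, and use it as the first presentation. Another midpoint cannot be a cut of $u_1$, by minimality. It cannot be a cut of $u_2$, since its height would exceed that of $m$ by at least $p-3D>5D$. By Step 2, there are boundedly many possible midpoints. Since $z$ is fixed, the midpoint determines $u_1$ and $u_2$, and hence $w$.

**Step 4: joining two bridges.** Fix a connector $v$ consisting of $p$ down-steps followed by $p$ up-steps, with signs chosen so that
$$W(w,w')=\overline{H(w)}\;v\;H(w')=\bar u_2\,\bar z\,\bar u_1\,v\,u'_1\,z\,u'_2$$
is defined on $Y\times Y$. Then $|W(w,w')|\le|w|+|w'|+C$.

Fix an image, and choose a preimage for which the midpoint $m$ of $v$ has greatest height. Reading outwards from $m$ in either direction, we meet $p$ up-steps, an ascending segment, $z$, and another ascending segment. By (3), every cut $c$ of one of the four ascending pieces has $q(m,c)\ge p-5D$. Its height therefore exceeds that of $m$ by at least $p-6D>0$.

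So no such cut is the midpoint of $v$ for another preimage. By Step 2, there are boundedly many possible midpoints. Each determines $H(w)$ and $H(w')$. By Step 3, $W$ is boundedly many-to-one.

Theorem C now gives
$$\Big(\sum_{w\in Y}\xi^{-|w|}\Big)^2\le C\sum_{|g|\le2n+C}\xi^{-|g|}\le Cn.\qquad∎$$

## 7. Proofs of Theorem B and Corollary D

### Proof of Theorem B

It suffices to show, for large $n$ and uniformly in $x$, that
$$\#\{g\in S_n:\Delta(g)\in[x,x+1]\}\le C\xi^n/\sqrt n.\tag{9}$$
Longer intervals follow by covering, and balls follow by summing, since $\xi>1$.

Put $k=\lfloor n/T\rfloor$. Cut one geodesic word for each $g\in S_n$ as $g=s_1\cdots s_kw_k$, with $s_i\in S_T$ and $|w_k|<T$. Run the deletion procedure. Call $g$ *good* if at most $k/8$ indices are deleted. By Lemmas 6 and 7 and our choice of $\eta$, the number of elements that are not good is at most
$$(2A)^{-k}(\#S_T)^k\,\#B_T\le C2^{-k}\xi^n.$$
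This is negligible for (9).

Let $g$ be good. Call an index *regular* if, in every subinterval of $\{1,\dots,k\}$ containing it, at least half the indices survive. In particular, regular indices survive. The other indices are covered by intervals in which more than half the indices are deleted. A minimal subcover covers each point at most twice, so its total length is at most $4\cdot k/8$. Thus at least $k/2$ indices are regular.

For a survivor $i$, put $c_i=s_1\cdots s_{i-1}c(s_i)$. These curtains form a chain by (5). If $i$ is regular and $j$ is the $t$-th survivor before or after it, then $|i-j|\le2t+1$. Hence
$$|c_i,c_j|\le(2t+1)T+2T_1\le Mt.$$
So $(c_i,c_j)$ is a bridge whenever $i<j$ are both regular.

For such a pair, write $g=uwv$, where $u$ and $uw$ are the centres of $c_i$ and $c_j$. Since $c_i<c_j<gc_i$, (3) and (4) give the second of the following inequalities. The first holds because both centres are within $T_1$ of the geodesic, in order:
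$$|u|+|w|+|v|\le n+4T_1,\qquad|\Delta(g)-q(w)-q(vu)|\le2D.$$
Each good $g$ yields at least $n^2/C$ distinct triples $(u,w,v)$, and a triple determines $g$.

Now count the triples arising from good $g$ with $\Delta(g)\in[x,x+1]$. Fix $|w|=\ell$. By Theorem C, there are at most $Cn\xi^{n-\ell}$ choices of $(u,v)$. Each confines $q(w)$ to an interval of length $4D+1$, leaving at most $(4D+1)U_\ell$ choices of $w$. By Proposition 9, the total is at most
$$Cn\xi^n\sum_{\ell\le n+4T_1}U_\ell\,\xi^{-\ell}\le Cn^{3/2}\xi^n.$$
Dividing by $n^2/C$ proves (9). ∎

### Proof of Corollary D

The group $\mathrm{Out}(F_N)$ acts properly on Outer space with the Lipschitz metric. Let $\lambda(\phi)$ be the largest exponential growth rate of a conjugacy class under $\phi$; for fully irreducible $\phi$ this is the stretch factor. Then $|\Delta(\phi)|=|\log\lambda(\phi)-\log\lambda(\phi^{-1})|$.

Every fully irreducible element is BGIP [C1, Theorem 1.3], and there are independent ones. For every $N\ge3$ there is a $\phi$ with $\Delta(\phi)\neq0$: parageometric automorphisms exist and have this property ([HM]; see [C1, §4]). So Theorem B applies.

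If $\operatorname{supp}\mu$ generates the group as a semigroup, then $\mu$ is non-elementary, and some $\operatorname{supp}\mu^{*k}$ contains both the identity and a positive power of $\phi$. So Theorem A applies. ∎
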